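# Complete mappings generate the symmetric group, with five exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every finite group G, the permutation groups generated by the complete mappings and by the orthomorphisms of G. If G has a complete mapping, both are Sym(G), apart from five groups of order at most 8. We also determine all finite groups with complete mappings of both parities, and show that the parities are asymptotically equidistributed.

## 1. Introduction

All groups are finite. A *complete mapping* of G is a permutation f of G such that f̃: x ↦ xf(x) is also a permutation. The *orthomorphisms* of G are the maps f∘inv, where f is a complete mapping and inv(x) = x⁻¹. Let P_comp(G) and P_orth(G) be the subgroups of Sym(G) generated by these two sets.

Call G *admissible* if it has a complete mapping. By the Hall–Paige theorem [HP, W, E2, Br], this holds exactly when the Sylow 2-subgroups of G are trivial or noncyclic.

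### Previous results

Bors and Wang [BW, Theorems 1.1.2 and 1.1.6, Corollary 1.1.4, Proposition 4.2 and the remark after it] proved the following. Part (BW3) uses [EMM] and [MP].

- **(BW1)** For the additive group of F_q with q ∉ {2,3,4,5,8}, both P_comp and P_orth are the symmetric group. For q = 3,4,5,8 they are as in Theorem A below.
- **(BW2)** Complete mappings of both parities exist for groups of odd order greater than 3, for noncyclic 2-groups other than C₂², C₂³, Q₈, and for solvable admissible groups of order greater than 24. The groups C₃, C₂², C₂³, Q₈ have only even complete mappings.
- **(BW3)** If G is admissible and *sufficiently large*, then P_comp(G) = Sym(G) and P_orth(G) ≥ Alt(G). If G is also *solvable*, then P_orth(G) = Sym(G). The size threshold is not explicit.

Yu et al. later reduced the parity problem to unproved statements about complete mappings that stabilize certain subgroups, mainly Sylow 2-subgroups, in the groups of Lie type and thirteen sporadic groups (see [WYF, Theorem 1.2]). In October 2026, Wang, Yu and Feng [WYF] proved the required statement for the central quotients of SL_n(q).

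### New results

We remove both the size and the solvability hypotheses from (BW3).

**Theorem A.** *If G is admissible, then P_comp(G) = P_orth(G) = Sym(G), with exactly five exceptions:*

| G | C₃ | C₂² | C₅ | C₂³ | Q₈ |
|---|---|---|---|---|---|
| P_comp(G) | A₃ | A₄ | AGL₁(5) | AGL₃(2) | A₈ |
| P_orth(G) | S₃ | A₄ | AGL₁(5) | AGL₃(2) | S₈ |

In particular, both groups are Sym(G) for every admissible G of order at least 9, and this bound is sharp.

**Theorem B.** *Every admissible group other than 1, C₃, C₂², C₂³ and Q₈ has complete mappings of both parities, and hence orthomorphisms of both parities.*

This makes the conclusion of Yu et al. unconditional. The main idea is to stabilize a subgroup of odd order in place of a Sylow 2-subgroup. Write odd(G) for the largest odd divisor of |G|.

**Theorem C.** *If G is admissible and odd(G) ≥ 5, then some complete mapping of G stabilizes a subgroup whose order is an odd prime power at least 5.*

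**Theorem D.** *Let G have order n and exactly c(G) complete mappings. Each of the four values of (sgn f, sgn f̃) is taken by c(G)/4 complete mappings, up to an error of at most (3/4)n^{n/2}. For admissible G, each value therefore occurs with proportion 1/4 + O((e⁴/n)^{n/2}).*

These theorems answer Questions 1.1.1, 5.3.1, 5.3.2 and 5.3.4 of [BW].

The proofs of Theorems A–C use the Hall–Paige theorem, the classification of finite simple groups, and published subdegrees and character degrees of the sporadic groups. We also use (BW1) and (BW2), but not (BW3). Two standard facts are used without comment:

- A non-admissible group has a normal 2-complement, so it is solvable and has a subgroup of index 2.
- A nonsolvable group has odd(G) ≥ 15.

## 2. Transversals and extendable subgroups

A *cell* of G is a triple (x,y,z) with xyz = 1. A *transversal* of G is a set of cells in which each coordinate takes each value in G exactly once. Transversals correspond to complete mappings by f(x) = y. For g₁,g₂,g₃ ∈ G, the map

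$$(x,y,z)\mapsto(g_1xg_2^{-1},\ g_2yg_3^{-1},\ g_3zg_1^{-1})\tag{1}$$

permutes the transversals. In particular, an admissible group has a transversal containing (1,1,1).

Call H ≤ G *extendable*, and write H ≼ G, if some transversal of G contains a transversal of H. Equivalently, some complete mapping of G stabilizes H. The transversal of H can then be replaced by any other. So ≼ is transitive, and if H ≼ G has complete mappings of both parities, so does G.

Put

$$\Delta(G)=\langle f'f^{-1}: f,f'\text{ complete mappings of }G\rangle .$$

Since (f′∘inv)(f∘inv)⁻¹ = f′f⁻¹, we have Δ(G) ≤ P_comp(G) ∩ P_orth(G).

The next construction is due to Hall and Paige [HP, Theorem 1]; see also [W, Proposition 14] and [WYF, §3].

**Lemma 2.1.** *Let H ≤ G be admissible. Let (xᵢ,yᵢ,zᵢ), 1 ≤ i ≤ |G:H|, be cells such that the xᵢ represent the left cosets gH, the zᵢ represent the right cosets Hg, and the yᵢ represent both. Then these cells lie in a transversal of G. If one of them is (1,1,1), then H ≼ G.*

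*Proof.* Take a transversal T of H containing (1,1,1). For each i and each (a,b,c) ∈ T, write yᵢa = hyⱼ with h ∈ H, and form the cell (xᵢh, yⱼb, czᵢ). Each coordinate determines i and (a,b,c):

- The third determines i and c.
- The second determines j and b, hence a, and then i from Hyᵢ = Hyⱼa⁻¹.
- The first determines i and h, and then a from h⁻¹yᵢ = yⱼa⁻¹.

So these |G| cells form a transversal. Taking (a,b,c) = (1,1,1) gives the prescribed cells. A prescribed cell (1,1,1) gives T. ∎

**Corollary 2.2.**

(a) *If |G| is odd, every subgroup is extendable.*

(b) *If N ⊴ G is admissible and H/N ≼ G/N, then H ≼ G.*

(c) *If G = HK, where H and K are admissible and H ∩ K = 1, then K ≼ G.*

(d) *If G is solvable and admissible, every subgroup of odd order is extendable.*

*Proof.* For (a), use the identity map. For (b), lift the cells of a transversal of G/N containing one of H/N, and apply Lemma 2.1 to N. The resulting cells over H/N form a transversal of H. For (c), apply Lemma 2.1 to the cells of a transversal of K. For (d), apply (c) to a Sylow 2-subgroup and a Hall 2′-subgroup containing the given subgroup, and then use (a). ∎

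## 3. Two doubling constructions

These constructions are variants of those of Wilcox [W, Proposition 7] and Evans [E1, Theorem 11]. We need to control the choices made in them.

Let T be a transversal of a group Q, and let t ∈ Q be an involution. Call C ⊆ T *t-closed* if its set of second coordinates is invariant under y ↦ yt and its set of third coordinates is invariant under z ↦ tz.

**Lemma 3.1.** *Let ζ be a central involution of G. Let T be a transversal of Q = G/⟨ζ⟩, and let t ∈ Q be an involution.*

(a) *Some transversal of G contains a lift of every cell of T.*

(b) *Δ(G) contains a product of two disjoint transpositions.*

(c) *If T contains a transversal of a subgroup H̄ of odd order, then G has an extendable subgroup isomorphic to H̄.*

(d) *If T has a t-closed subset of size 6, then both Q and G have complete mappings of both parities.*

*Proof.* Write T = {(x̄ᵢ,ȳᵢ,z̄ᵢ)}. Join i and j by a red edge if ȳⱼ = ȳᵢt, and by a blue edge if z̄ⱼ = tz̄ᵢ. A union of two perfect matchings is bipartite, so we can choose signs εᵢ = ±1 that differ along every edge. Fix a lift τ of t and put τᵢ = τ^{εᵢ}.

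Choose lifts yᵢ and zᵢ such that

$$y_j=y_i\tau_i\ \text{ on red edges},\qquad z_j=\tau_i^{-1}z_i\zeta\ \text{ on blue edges}.$$

Both conditions are symmetric in i and j, so one lift on each edge can be chosen freely. Put xᵢ = (yᵢzᵢ)⁻¹ and form the cells

$$c_i=(x_i,y_i,z_i),\qquad c_i'=(x_i\zeta,\ y_i\tau_i\zeta,\ \tau_i^{-1}z_i).$$

If j and k are the red and blue neighbours of i, then cᵢ′ = (xᵢζ, yⱼζ, zₖζ). So these cells form a transversal, which proves (a).

For (b), multiply zᵢ and zⱼ by ζ for one blue edge ij. This composes the complete mapping with (xᵢ xᵢζ)(xⱼ xⱼζ).

For (c), the preimage of H̄ is H × ⟨ζ⟩ with H ≅ H̄. Since t ∉ H̄, no two cells of the transversal of H̄ are adjacent. We may therefore choose all their lifts yᵢ and zᵢ in H. The corresponding cᵢ form a transversal of H.

For (d), let C be the t-closed set. Replacing each (x,y,z) ∈ C by (x,yt,tz) changes the complete mapping of Q by three transpositions.

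In G, take the three cells cᵢ with i ∈ C and εᵢ = −1, and the three cells cᵢ′ with i ∈ C and εᵢ = 1. Their second coordinates form three cosets of ⟨ζ⟩, and so do their third coordinates. Multiply the last two coordinates of these six cells by ζ. This gives another transversal and changes the complete mapping by three transpositions. ∎

**Construction 3.2.** Let G be admissible, and let K be a subgroup of index 2 with a transversal T. By [W, Lemma 10], the cyclic subgroups generated by the 2-elements of G∖K are not all conjugate in G. Choose 2-elements b,c ∈ G∖K with ⟨b⟩ and ⟨c⟩ not conjugate.

The 2-group L = {(bⁱ,cʲ) : i ≡ j mod 2} acts on K by y ↦ bⁱycʲ. Let L₀ be its subgroup of index 2 given by even i and j. No element of L∖L₀ has a fixed point, since otherwise ⟨b⟩ and ⟨c⟩ would be conjugate. So each L-orbit splits into two L₀-orbits. Put one of them in Y₀ and the other in Y₁, choosing freely on each L-orbit. Then

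$$K=Y_0\sqcup Y_1,\qquad bY_0c^{-1}=Y_1,\qquad bY_1c=Y_0 .$$

Replace each (x,y,z) ∈ T by the two cells

$$\begin{cases}(x,y,z),\quad (xb^{-1},\,byc^{-1},\,cz)&\text{if }y\in Y_0,\\ (x,\,yc^{-1},\,cz),\quad (xb^{-1},\,by,\,z)&\text{if }y\in Y_1.\end{cases}$$

The first and third coordinates clearly run through G. The second coordinates run through Y₀, Y₁, Y₁c⁻¹ and bY₁ = Y₀c⁻¹. So this is a transversal of G. Its complete mapping f satisfies

$$K\cap f(K)=Y_0.\tag{2}$$

The next lemma is the reason for working with subgroups of odd prime power order.

**Lemma 3.3.** *Let G be admissible and |G:K| = 2. If H ≼ K is a p-group with p odd, then H ≼ G.*

*Proof.* Let P ≥ H be a Sylow p-subgroup of K. By the Frattini argument, some 2-element c ∈ G∖K normalizes P. Choose b as in Construction 3.2.

Suppose that bⁱhcʲ ∈ H for some h ∈ H and odd i,j. Then ⟨b⟩ lies in P⟨c⟩, a group with Sylow 2-subgroup ⟨c⟩. So a conjugate of ⟨b⟩ lies in ⟨c⟩. This conjugate is not contained in ⟨c²⟩ ≤ K, so it equals ⟨c⟩, a contradiction.

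Thus H meets at most one half of each L-orbit, and we can arrange H ⊆ Y₀. Apply the construction to a transversal of K containing one of H. The cells in H are retained. ∎

## 4. Simple groups

**Proposition 4.1.** *Every nonabelian simple group has a proper extendable subgroup H with odd(H) ≥ 5.*

The proof occupies this section.

### 4.1. Balanced permutations

Let Ω = G/H. Each double coset D of H defines an *orbital*

$$O_D=\{(gH,g'H):g^{-1}g'\in D\}.$$

This is a regular digraph whose valency is the *subdegree* k_D = |D|/|H|. Call a permutation π of Ω *balanced* if, for every D, exactly k_D of the pairs (ω,πω) lie in O_D. The first part of the next lemma reformulates [W, Proposition 14], and the second corresponds to [W, Corollary 16].

**Lemma 4.2.** *If H is admissible and G/H has a balanced permutation, then H ≼ G. A balanced permutation exists if D ⊆ D² for every double coset D.*

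*Proof.* A balanced π has exactly one fixed point. After conjugating π by an element of G, we may assume this point is H.

Choose simultaneous left and right coset representatives of H, including 1. Exactly k_D of them lie in D. So we can label them y_ω, for ω ∈ Ω, in such a way that (ω,πω) lies in the orbital of Hy_ωH. There is then x_ω ∈ ω with x_ωy_ω ∈ πω, and we may take x_H = y_H = 1. Apply Lemma 2.1 with z_ω = (x_ωy_ω)⁻¹.

If D ⊆ D², then O_D induces a digraph with at least one arc on D/H. This digraph is vertex-transitive under H, hence regular. By König's theorem it contains the graph of a permutation of D/H. The union of these permutations is balanced. ∎

The following criterion needs no information about products of double cosets.

**Lemma 4.3.** *Let G be transitive of degree n, and let (d,κ) be (22, 0.48) or (85, 0.33). Suppose that*

1. *every nontrivial irreducible constituent of the permutation character has degree at least d;*
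2. *the largest subdegree is at least κn;*
3. *the subdegrees that are at least n/5 have sum at least 0.7n.*

*Then a balanced permutation exists.*

*Proof.* Put φ(u) = u/(1−u). We use a mixing estimate in the style of Gowers [G].

> (∗) Let α,β,γ ∈ (0,1) satisfy dφ(α)φ(β)φ(γ) > 1. If |X| ≥ αn, |Y| ≥ βn, and the orbital O has valency at least γn, then O meets X × Y.

To prove (∗), let αn, βn, γn denote the exact sizes, and let M be the adjacency matrix of O. Let λ² be the largest eigenvalue of MᵀM on the vectors of sum zero. Its eigenspace is G-invariant, so it has dimension at least d. Taking traces gives dλ² ≤ γ(1−γ)n².

Suppose O misses X × Y. Splitting the two indicator vectors into constant and sum-zero parts gives

$$\alpha\beta\gamma n^2\le\lambda n\sqrt{\alpha(1-\alpha)\beta(1-\beta)}.$$

Hence dαβγ ≤ (1−α)(1−β)(1−γ), and (∗) follows by monotonicity.

For both values of (d,κ) we have

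$$d\,\varphi(\kappa)\,\varphi(0.07)\,\varphi(\kappa-0.07)>1,\qquad d\,\varphi(0.2)\,\varphi(\kappa-0.14)^2>1.\tag{3}$$

Indeed, the left sides exceed 1.06 and 1.45 in the first case, and 1.10 and 1.16 in the second.

List the orbitals as O₁,…,O_r with k₁ ≤ … ≤ k_r. By König's theorem, each contains the graph of a permutation. Start with a permutation π whose graph lies in O_r. For i = 1,…,r−1 in turn, we perform kᵢ steps. Each step raises the number of pairs of π in Oᵢ by one, lowers the number in O_r by one, and leaves the other numbers unchanged. The final permutation is then balanced.

Consider one step. Let R = {ω : (ω,πω) ∈ O_r}, and write |R| = ρn. Since |R| > k_{i+1} + … + k_r, we have ρ ≥ κ. If kᵢ < n/5, we also have ρ ≥ 0.7.

Define a digraph on R by ω → ω′ if (ω,πω′) ∈ O_r. Order its strong components so that no arc goes backwards. Suppose this list splits into an initial and a final segment of sizes αn and βn, with α,β ≥ 0.07. Then α+β = ρ and αβ ≥ 0.07(ρ−0.07), so

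$$\varphi(\alpha)\varphi(\beta)=\frac{\alpha\beta}{1-\rho+\alpha\beta}\ge\varphi(0.07)\,\varphi(\rho-0.07).$$

By (∗) and (3) there is a backward arc, a contradiction.

Let S be the first component at which the cumulative size reaches 0.07n. Fewer than 0.07n vertices precede S, and fewer than 0.07n follow it. Thus |S| > (ρ−0.14)n.

We claim that Oᵢ meets S × πS. If kᵢ < n/5, this holds because |S| > n/2 and Oᵢ contains the graph of a permutation. Otherwise it follows from (∗) and (3).

Take ω,ω′ ∈ S with (ω,πω′) ∈ Oᵢ, and a directed path ω′ = ω₀ → … → ω_l = ω. Redefine the permutation by ωⱼ ↦ πω_{j+1} for j < l, and ω_l ↦ πω₀. This performs the step. ∎

### 4.2. Alternating groups, sporadic groups and the Tits group

The groups A_m (m ≥ 6), M₁₁, M₁₂, M₂₂, M₂₃, M₂₄, HS and Co₃ have 2-transitive actions with nonsolvable point stabilizers. In such an action, every permutation with exactly one fixed point is balanced. So Lemma 4.2 applies.

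For the other sporadic groups and the Tits group, we use the actions in the table below. The subdegrees for the sporadic groups are known; see [PS, I, N]. The Tits group acts with rank 5 on the points of the generalized octagon of order (2,4), with subdegrees 1, 10, 80, 640, 1024.

The last column gives the least degree of a nontrivial irreducible character of G [At]. The one exception is J₂, where we use that the permutation character has constituents of degrees 1, 36, 63.

| G | H | n | subdegrees ≥ n/5 | degree bound |
|---|---|---|---|---|
| J₁ | L₂(11) | 266 | 110, 132 | 56 |
| J₂ | U₃(3) | 100 | 36, 63 | 36 |
| McL | U₄(3) | 275 | 112, 162 | 22 |
| ²F₄(2)′ | 2.[2⁸].5.4 | 1755 | 640, 1024 | 26 |
| He | S₄(4):2 | 2058 | 425, 1360 | 51 |
| Co₂ | U₆(2):2 | 2300 | 891, 1408 | 23 |
| Fi₂₂ | 2.U₆(2) | 3510 | 2816 | 78 |
| Suz | G₂(4) | 1782 | 416, 1365 | 143 |
| Ru | ²F₄(2) | 4060 | 1755, 2304 | 378 |
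| J₃ | L₂(16):2 | 6156 | 1360, 1360, 2040 | 85 |
| Fi₂₃ | 2.Fi₂₂ | 31671 | 28160 | 782 |
| Co₁ | Co₂ | 98280 | 46575, 47104 | 276 |
| O′N | L₃(7):2 | 122760 | 52136, 58653 | 10944 |
| Fi₂₄′ | Fi₂₃ | 306936 | 275264 | 8671 |
| HN | 2.HS.2 | 1539000 | 354816, 739200 | 133 |
| Ly | G₂(5) | 8835156 | 2034375, 5812500 | 2480 |
| J₄ | 2¹¹:M₂₄ | 173067389 | 54405120, 82575360 | 1333 |
| Th | 2⁵.L₅(2) | 283599225 | 63995904, 63995904, 106659840 | 248 |
| B | 2.²E₆(2):2 | 13571955000 | 11174042880 | 4371 |
| M | 2.B | ≈ 9.72·10¹⁹ | ≈ 3.04·10¹⁹, ≈ 6.44·10¹⁹ | 196883 |

The two subdegrees listed for the Monster are the indices of HN and 2.Fi₂₂ in 2.B.

Lemma 4.3 applies to the first seven rows with (d,κ) = (22, 0.48), and to the others with (85, 0.33). Every listed H is admissible and has odd(H) ≥ 5. Lemma 4.2 now proves Proposition 4.1 for these groups.

### 4.3. Rank one in odd characteristic

Let G be a simple group L₂(q), U₃(q) or ²G₂(q), with q odd. We recall its standard structure [Wi].

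A Borel subgroup is B = U ⋊ A, where A is cyclic and |U| is q or q³. In particular |U| is odd and at least 5. There is an involution w normalizing A such that every element of G∖B is uniquely of the form usv, with u,v ∈ U and s ∈ Aw. For L₂(q) and ²G₂(q), the involution w inverts A.

Wilcox [W] showed that these groups are not minimal counterexamples to the Hall–Paige conjecture. We need the following more precise statement.

**Lemma 4.4.** *U ≼ G.*

*Proof.* If |A| is odd, then U ≼ B ≼ G, by Corollary 2.2(a) and 2-transitivity on G/B. So assume |A| = 2m, and let ι be the involution of A. It commutes with w.

*Step 1: 1 ∈ (UsU)³ for every s ∈ Aw.*

For U₃(q), work in SU₃(q) with the antidiagonal Hermitian form and with U upper unitriangular. The double cosets of U outside the Borel subgroup are distinguished by their nonzero bottom-left entries. For antidiagonal s and u ∈ U, the bottom-left entry of sus is s₃₁²u₁₃. The entry u₁₃ takes every value in F_{q²}, because the norm map onto F_q is surjective. So sus ∈ Us⁻¹U for some u, as required.

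Now suppose w inverts A. Call (s₁,s₂,s₃) ∈ (Aw)³ *feasible* if 1 ∈ Us₁Us₂Us₃U. Feasibility is preserved by the maps (1) with g₁,g₂,g₃ ∈ A. Hence there is a set F ⊆ Aw, invariant under conjugation by A, such that a triple is feasible exactly when s₁s₂s₃ ∈ F.

For 1 ≠ u ∈ U we have s₁us₂ ∉ B, so F is nonempty. If F ≠ Aw, then F is a single coset of A² = {a² : a ∈ A}. In that case, for s₁,s₂ ∈ F, the element s₁us₂ lies in A² if u = 1 and in UFU otherwise. So UA² ∪ UFU is a subgroup of index 2, which is impossible. Thus F = Aw, and (s,s,s) is feasible.

*Step 2: covering G∖B.*

For each s ∈ Aw, choose a cell (x,y,z) with all entries in UsU. The cells

$$(axb^{-1},\ byc^{-1},\ cza^{-1}),\qquad a,b\in U,\quad c=ab,\tag{4}$$

cover UsU exactly once in each coordinate.

*Step 3: covering B∖Uι.*

Identify A with Z/2m. Take the cells (i, i, −2i) for 0 ≤ i < m, and (i, i+1, −2i−1) for m ≤ i ≤ 2m−2. Their three coordinates have no repetitions and miss only −1, m and 1, respectively. After adding (m+1, 0, m−1), they cover A∖{ι} exactly once in each coordinate.

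Fix a transversal T_U of U. Replace each of these cells (a₁,a₂,a₃) by the cells (a₁α, βa₂, a₂⁻¹γa₁⁻¹) with (α,β,γ) ∈ T_U. The result covers B∖Uι exactly once in each coordinate.

*Step 4: absorbing Uι.*

Let (x,y,z) and (x′,y′,z′) be the cells chosen in Step 2 for w and ιw. If one of g,g′ lies in UwU and the other in UιwU, then gug′ ∈ Uι for some u ∈ U. After conjugating the primed cell by an element of U, we may therefore assume that h = zx′ lies in Uι. Also choose u,v ∈ U with yuz′ ∈ Uι and xvy′ ∈ Uι.

From the two families (4) for w and ιw, delete the cells with a = 1. Write y^U for the set of U-conjugates of y. The sets now uncovered in the three coordinates are

$$xU\cup x'U\cup U\iota,\qquad y^U\cup y'^U\cup U\iota,\qquad Uz\cup Uz'\cup U\iota .$$

Add the following cells, for b ∈ U and (α,β,γ) ∈ T_U.

| cells | sets covered |
|---|---|
| ((byuz′)⁻¹, byb⁻¹, buz′) | Uι, y^U, Uz′ |
| (xvb⁻¹, by′b⁻¹, b(xvy′)⁻¹) | xU, y′^U, Uι |
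| (x′α, βh⁻¹, hγx′⁻¹) | x′U, Uι, Uz |

This gives a transversal of G. The last family is the image of T_U under (1) with (g₁,g₂,g₃) = (x′,1,h). Applying the inverse map gives a transversal containing T_U. ∎

### 4.4. The remaining groups of Lie type

Lemma 4.4 covers A₅ ≅ L₂(4) ≅ L₂(5), L₃(2) ≅ L₂(7), Sp₄(2)′ ≅ L₂(9) and G₂(2)′ ≅ U₃(3). We regard ²G₂(3)′ as L₂(8).

Let G be a simple group of Lie type not yet treated. By [W, Lemmas 17 and 18], G has an admissible maximal parabolic subgroup P all of whose double cosets satisfy D ⊆ D². In rank two and characteristic 2, either maximal parabolic subgroup may be used: both contain a Sylow 2-subgroup, and Case 1 of the proof of [W, Lemma 18] applies to both.

By Lemma 4.2, P ≼ G. It remains to arrange that odd(P) ≥ 5.

- In odd characteristic p, the group P contains a Sylow p-subgroup, which has order at least 5.
- In characteristic 2 and rank one, P contains a torus of odd order. This order is q−1 ≥ 7 for L₂(q) and Sz(q), and (q²−1)/gcd(3,q+1) ≥ 15 for U₃(q).
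- In characteristic 2 and higher rank, odd(P) ≤ 3 forces the Levi factor to have type A₁(2), so G has rank two. Both maximal parabolic subgroups have this type only for A₂(2), B₂(2) and G₂(2), whose simple derived groups were treated above.

By the classification of finite simple groups, Proposition 4.1 follows. ∎

## 5. Proofs of Theorems C and B

**Proof of Theorem C.** We use induction on |G|. If G is solvable, apply Corollary 2.2(d) to a Sylow subgroup of odd order at least 5. If G is nonabelian simple, use Proposition 4.1, induction and the transitivity of ≼.

Otherwise G is nonsolvable and has a minimal normal subgroup N ≠ G.

Suppose N is abelian. Then G/N is nonsolvable, so by induction it has an extendable subgroup H/N of odd prime power order at least 5. If |N| = 2, apply Lemma 3.1(c). If |N| > 2, then N is admissible, so H ≼ G by Corollary 2.2(b). Now apply the solvable case to H.

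Suppose N is nonabelian. If G/N is admissible, then N ≼ G by Corollary 2.2(b), and we apply induction to N. If not, then G has a subgroup K ≥ N of index 2. As K is nonsolvable, induction applies to K, and Lemma 3.3 finishes the proof. ∎

**Corollary 5.1.** *An admissible group that is not a 2-group has an extendable subgroup of odd prime order.*

*Proof.* If the group is solvable, use Corollary 2.2(d). Otherwise use Theorem C and Corollary 2.2(a). ∎

**Proof of Theorem B.** If odd(G) ≥ 5, Theorem C gives H ≼ G of odd order at least 5. By (BW2), H has complete mappings of both parities, and hence so does G.

If odd(G) ≤ 3, then G is solvable, and (BW2) leaves only the orders 12 and 24.

The admissible groups of order 12 are C₆ × C₂, D₁₂ and A₄. For each we list a complete mapping x ↦ y. In the first six columns, the values of y and the values of xy are each closed under right multiplication by an involution t. Since z = (xy)⁻¹, these columns form a t-closed set.

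In C₆ × C₂ and D₁₂, let r have order 6 and let t be an involution outside ⟨r⟩. Write i for rⁱ and i′ for rⁱt.

For C₆ × C₂:

$$\begin{array}{c|cccccc|cccccc}
x&0&1'&5'&3'&5&2'&0'&2&4&1&3&4'\\
y&0&0'&1&1'&2'&2&3'&3&4&4'&5'&5\\
xy&0&1&0'&4&1'&4'&3&5&2&5'&2'&3'
\end{array}$$

For D₁₂:

$$\begin{array}{c|cccccc|cccccc}
x&2'&3&5&4'&5'&1'&0'&3'&2&4&0&1\\
y&4&4'&2&2'&3&3'&0&0'&1'&1&5'&5\\
xy&4'&1'&1&2&2'&4&0'&3&3'&5&5'&0
\end{array}$$

Write the elements of A₄ as vᵢ, with v ∈ F₄ = {0,1,a,b} and i ∈ Z/3. The product is vᵢwⱼ = (aʲv+w)_{i+j}. Take t = 1₀.

$$\begin{array}{c|cccccc|cccccc}
x&b_0&1_2&a_1&0_1&b_1&1_0&a_0&1_1&0_0&0_2&a_2&b_2\\
y&0_0&1_0&a_1&b_1&0_2&1_2&a_0&b_0&0_1&1_1&a_2&b_2\\
xy&b_0&0_2&1_2&b_2&a_0&a_2&0_0&a_1&0_1&1_0&b_1&1_1
\end{array}$$

By Lemma 3.1(d), these three groups and all their central extensions by C₂ have complete mappings of both parities.

Finally, let |G| = 24. A Sylow 2-subgroup S is extendable by Corollary 2.2(c). If S is D₈ or C₄ × C₂, we are done by (BW2). Otherwise S is Q₈ or C₂³, so G ≇ S₄. Every group of order 24 other than S₄ has a central involution. Here the quotient by that involution has Sylow 2-subgroup C₂², so it is one of the three groups above. ∎

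## 6. Primitivity and the proof of Theorem A

**Lemma 6.1.** *Let K ≼ G. For each k ∈ K, the group Δ(G) contains the permutation that acts as x ↦ xk on K and fixes G∖K pointwise. Consequently, if Δ(G) preserves the partition into right cosets of a subgroup H, then H ≤ K or K ≤ H.*

*Proof.* Take a complete mapping f that stabilizes K. Replacing f(x) by f(x)k for x ∈ K gives a complete mapping f′, and f′f⁻¹ is the stated permutation.

If H ≰ K, then all these permutations fix a point of the block H, so they preserve H. They send 1 to every element of K, so K ≤ H. ∎

**Proposition 6.2.** *Let G be admissible and let N be a normal subgroup with 1 < N < G. Then some complete mapping of G does not preserve the partition into cosets of N.*

*Proof.* Take a counterexample with |G| minimal. A transversal containing (1,1,1) then contains a transversal of N and projects onto a transversal of Q = G/N. So N and Q are admissible.

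*Case 1: Q is not a 2-group.* By Corollary 5.1, Q has an extendable subgroup ⟨gN⟩ of odd prime order 2m+1. Consider the integer triples

$$(j-m,\ j,\ m-2j)\quad(0\le j\le m),\qquad (j,\ j-m-1,\ m+1-2j)\quad(1\le j\le m).$$

Each has sum zero, and each coordinate runs once through −m,…,m. Using them as exponents of g gives 2m+1 cells of G that project onto a transversal of ⟨gN⟩.

Extend this projection to a transversal of Q, lift the remaining cells, and apply Lemma 2.1 to N. We obtain a transversal of G containing our 2m+1 cells.

Interchanging the last two coordinates in each of these 2m+1 cells gives another transversal. It changes f(g⁻ᵐ) from 1 to gᵐ ∉ N, and leaves f unchanged on the rest of g⁻ᵐN. The two complete mappings cannot both preserve the partition, a contradiction.

*Case 2: Q is a 2-group and N is not.* If |N| is odd, a Sylow 2-subgroup of G is extendable by Corollary 2.2(c). It neither contains N nor lies in N, contrary to Lemma 6.1.

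If |N| is even, choose K ≥ N of index 2 in G. The Sylow 2-subgroups of N are noncyclic, so K is admissible. By (2), every choice of Y₀ in Construction 3.2 is a union of cosets of N. Two choices that differ on just one L-orbit have that orbit as their symmetric difference. So |N| divides the size of an L-orbit. That size is a power of 2, a contradiction.

*Case 3: G is a 2-group.* Choose Z ≤ N of order 2 and central in G. Since N is admissible, Z < N. The group G/Z maps onto the noncyclic group Q, so it is admissible. By Lemma 3.1(a), every complete mapping of G/Z preserves the partition into cosets of N/Z. This contradicts minimality. ∎

**Corollary 6.3.** *If G ≠ 1 is admissible, then Δ(G) is primitive.*

*Proof.* By (1), Δ(G) contains all right multiplications and is normalized by all left multiplications. So a nontrivial block system consists of the right cosets of a subgroup H with 1 < H < G, and every conjugate of H also gives a block system. Taking the meet and the join of these partitions shows that the core and the normal closure of H give block systems too.

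If G is a 2-group, the normal closure of H is proper. Otherwise, take K ≼ G of prime order. By Lemma 6.1, K lies in every conjugate of H, so the core of H is nontrivial. In both cases Δ(G) preserves the cosets of a normal subgroup N with 1 < N < G.

Let f be any complete mapping. For g ∈ G, the map x ↦ f(gx) is also a complete mapping. So Δ(G) contains fλ_gf⁻¹, where λ_g is left multiplication by g. The preimage under f of the partition into cosets of N is therefore invariant under all λ_g. Hence it consists of the left cosets of a subgroup M with |M| = |N|.

This partition does not depend on f, because every f′f⁻¹ preserves the cosets of N. We claim that M = N.

Choose f with f(1) = 1, so that f(M) = N. By (1), the map x ↦ gf(g⁻¹xg)g⁻¹ is a complete mapping fixing 1. It sends gMg⁻¹ to N, so M is normal. The following two cases prove the claim.

*Suppose G is not a 2-group.* Take N to be the smallest nontrivial normal subgroup whose cosets Δ(G) preserves. It exists because all such subgroups contain K. The map (x,y,z) ↦ (y⁻¹,x⁻¹,z⁻¹) permutes the transversals, so every complete mapping also sends cosets of N to cosets of M. Hence Δ(G) preserves the cosets of M. Minimality gives N ≤ M, so M = N.

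*Suppose G is a 2-group.* The map (x,y,z) ↦ (y,z,x) also permutes the transversals. For two cells (x,y,z), (x′,y′,z′) of any transversal we know that x ≡ x′ mod M if and only if y ≡ y′ mod N. By the symmetry used in the previous paragraph, the same holds with M and N interchanged. Rotating the coordinates gives

$$x\equiv x'\ (M)\iff y\equiv y'\ (N)\iff z\equiv z'\ (M)\iff x\equiv x'\ (N).$$

So again M = N.

Thus every complete mapping preserves the cosets of N, contrary to Proposition 6.2. ∎

**Proof of Theorem A.** The trivial group is clear. Groups of prime order, C₂² and C₂³ are covered by (BW1). Let G be any other admissible group, of order n.

We use two theorems of Jordan [DM, §3.3]. A primitive group of degree n contains the alternating group if it contains a cycle of prime length p ≤ n−3. The same holds if n ≥ 9 and the group contains a product of two disjoint transpositions.

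Suppose G is not a 2-group. By Corollary 5.1 and Lemma 6.1, Δ(G) contains a p-cycle for an odd prime p properly dividing n. Then n−p ≥ 3, so Δ(G) ≥ Alt(G). By Theorem B, Δ(G) contains an odd permutation. Hence Δ(G) = Sym(G).

Suppose G is a 2-group, so that n ≥ 8. There is a central involution with noncyclic quotient: choose it in the Frattini subgroup if that is nontrivial, and arbitrarily otherwise. By Lemma 3.1(b), Δ(G) contains a product of two disjoint transpositions. If n ≥ 16, Jordan's theorem and Theorem B give Δ(G) = Sym(G).

It remains to treat C₄ × C₂, D₈ and Q₈. The primitive groups of degree 8 containing a product of two disjoint transpositions are AGL₃(2), A₈ and S₈. The first two consist of even permutations. For C₄ × C₂ and D₈, Theorem B therefore gives Δ(G) = S₈.

For Q₈, all complete mappings are even by (BW2), while inv is a product of three transpositions. So all orthomorphisms are odd, and P_orth(Q₈) = S₈.

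Finally, inv∘f⁻¹∘inv is a complete mapping whenever f is. So the odd permutation inv normalizes P_comp(Q₈). Since AGL₃(2) is self-normalizing in S₈, we conclude that P_comp(Q₈) = A₈. ∎

## 7. Proof of Theorem D

We express signed counts of transversals by determinants, as is done for congruence results in [BeW].

Take variables X_g for g ∈ G. Consider the sums of sgn f, of sgn f̃, and of sgn f · sgn f̃ over all complete mappings f. They are the coefficients of ∏_g X_g in

$$\det(X_{xy})_{x,y},\qquad \det(X_{x^{-1}s})_{x,s},\qquad \det(X_{sy^{-1}})_{y,s},$$

respectively.

On the torus |X_g| = 1, Hadamard's inequality bounds each determinant by n^{n/2} in absolute value. By Cauchy's estimate, the same bound holds for each coefficient.

The number of complete mappings with signs (ε,η) is

$$\frac14\sum_f(1+\varepsilon\operatorname{sgn}f)(1+\eta\operatorname{sgn}\tilde f).$$

It therefore differs from c(G)/4 by at most (3/4)n^{n/2}.

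For admissible G, [EMM, Theorem 1.2] gives c(G) = (e^{−1/2}+o(1))·|G/G′|·(n!)²/nⁿ. For large n this is at least nⁿe^{−2n}, and the stated proportion follows. ∎
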